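\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\uu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rad}{Rad}

\title{Two-orbit varieties and the boundary of a Borel orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We work over $\C$. A \emph{two-orbit variety} is a normal complete
irreducible variety $X$ on which a connected reductive group $G$ has
exactly two orbits, a dense one $\Omega=G/H$ and a closed one $Y$.

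The case where $Y$ is a divisor was settled by \textsc{Ahiezer}~\cite{A}
and by \textsc{Huckleberry} and \textsc{Snow}~\cite{HS}, and was treated
algebraically by \textsc{Brion}~\cite{Br}. \textsc{Feldm\"uller}~\cite{F}
dealt with codimension two. The general classification is due to
\textsc{Cupit-Foutou}~\cite{CF}, who deduced Luna's conjecture that $X$ is
spherical, that is, has a dense orbit under a Borel subgroup $B$.
\textsc{Smirnov}~\cite{Sm} obtained similar results independently. We have
not had access to his text, and our comparisons are with the arXiv version
of~\cite{CF}.

Our purpose is to give a simpler proof of the classification. It rests on
one observation. A $B$-orbit $A$ which is closed in $\Omega$ is affine, so
its boundary consists of Schubert varieties of $Y$ of dimension exactly
$\dim A-1$; moreover, each of them is reached by a torus-stable curve of
$A$. The dimension of a Schubert variety is a number of roots, so this is a
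numerical condition on $H$.

When $H$ has maximal rank, the condition restricts the angles between the
roots missing from $H$. Otherwise, it matches the roots missing from $H$ in
pairs with a common difference. In both cases the list then follows from a
few scalar products, the exceptional groups included. This replaces the
construction of a minimal induction pair, the study of gaps in weight
polygons and the elimination of triples $(G,\alpha,\beta)$ in~\cite{CF}.
The same orbit $A$ serves to construct the non-classical varieties of the
list. We use neither Luna--Vust theory nor any earlier classification of
two-orbit, spherical or wonderful varieties.

One clause of the theorem of~\cite{CF} needs a correction. It asserts that
each homogeneous space of the list has a single two-orbit embedding, but
one space of type $G_2$ has two. The extra one comes from the
$8$-dimensional nilpotent orbit studied by \textsc{Levasseur} and
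\textsc{Smith}~\cite{LS}. We prove that there is no other exception.

From~\cite{CF} we keep the notion of cuspidality, the division into two
types, the regularity of the maximal tori of $H$, the passage to
centralizers and to finite covers, and the use of sums of two extremal
vectors as base points. What we need of these is proved below. Producing
invariant curves by cutting with eigenfunctions is a standard device in
Schubert geometry, and the inclusion $H\subset P(\mu)$ of
Proposition~\ref{position} is in the spirit of \textsc{Kempf}~\cite{K}.

\section{Notation and main results}

Let $T$ be a maximal torus of $G$ and $B=TU$ a Borel subgroup. We write
$\Phi$, $\Phi^+$, $\Delta$, $W$ for the roots, positive roots, simple roots
and Weyl group, and $e_\gamma\in\g_\gamma$ for a root vector. Numbering and
coordinates are those of~\cite{Bou}; in $G_2$, for instance, $31$ means
$3\alpha_1+\alpha_2$. A $W$-invariant scalar product identifies rational
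characters and cocharacters of $T$. For $\Phi$ irreducible and not $G_2$,
long roots have square length $2$ and short roots $1$; if there is one
length, all roots are long. The parabolic subgroup $P(\mu)\supset T$ has
the roots $\gamma$ with $(\gamma,\mu)\ge0$, and $V(\lambda)$ is the simple
module of highest weight $\lambda$.

\begin{definition}
A two-orbit variety is \emph{cuspidal} if no proper parabolic subgroup $P$
satisfies $\Rad P\subset H\subset P$, where $\Rad P$ is the radical.
\end{definition}

This agrees with the definition of~\cite{CF}
(\emph{see} section~\ref{induction}). We do not assume that $H$ is connected.

\begin{theorem}\label{main}
{\rm(i)} Let $X$ be a cuspidal two-orbit variety on which $G$ acts with
finite kernel. Then $(\g,\h)$ is isomorphic to a pair of Table~$1$ or
Table~$2$. In particular $\g$ is simple or is
$\mathfrak{sl}_2\times\mathfrak{sl}_2$.

{\rm(ii)} Conversely, let $H\subset G$ be a closed subgroup with $(\g,\h)$
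in these tables. Then $G/H$ has exactly one two-orbit embedding, except in
case {\rm I.8}, where it has exactly two. These embeddings are cuspidal and
are described in the appendix.
\end{theorem}

\begin{corollary}\label{luna}
Every two-orbit variety is spherical.
\end{corollary}

\begin{center}
\textbf{Table 1. Pairs of type I}
($\h=\mathfrak t\oplus\bigoplus_{\gamma\in\Psi}\g_\gamma$)\par\medskip
\begin{tabular}{lll}
I.1 & $A_n$, $n\ge1$ & $\mathfrak{gl}_n$\\
I.2 & $B_n$, $n\ge2$ & $\mathfrak{so}_{2n}$\\
I.3 & $B_n$, $n\ge2$ & $\Psi=\{\eps_i-\eps_j,\ \eps_i+\eps_j: i\ne j\}$\\
I.4 & $C_n$, $n\ge3$ & $\mathfrak{sp}_2\times\mathfrak{sp}_{2n-2}$\\
I.5 & $C_n$, $n\ge3$ &
 (Borel subalgebra of $\mathfrak{sp}_2$)${}\times\mathfrak{sp}_{2n-2}$\\
I.6 & $F_4$ & $\mathfrak{so}_9$\\
I.7 & $G_2$ & $\mathfrak{sl}_3$\\
I.8 & $G_2$ & $\Psi=\{\pm01,\,21,\,31,\,32\}$\\
I.9 & $G_2$ & $\Psi=\{01,\,21,\,31,\,32\}$\\
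I.10 & $B_n$, $C_n$, $F_4$, $G_2$ &
 $\mathfrak l\oplus[\mathfrak n,\mathfrak n]$
\end{tabular}
\end{center}
In I.10, $\mathfrak l$ and $\mathfrak n$ are the Levi factor and the
nilradical of the parabolic subalgebra obtained by removing both ends of
the multiple edge of the Dynkin diagram.

\begin{center}
\textbf{Table 2. Pairs of type II}\par\medskip
\begin{tabular}{lll}
II.1 & $D_n$, $n\ge2$ & $\mathfrak{so}_{2n-1}$
 \quad($D_2=A_1\times A_1$, $D_3=A_3$)\\
II.2 & $B_3$ & $\g_2$\\
II.3 & $A_2$, $B_2$, $G_2$ &
 $\ker(\alpha_1-\alpha_2)\oplus\C(e_{\alpha_1}+e_{\alpha_2})\oplus[\uu,\uu]$\\
II.4 & $C_3$, $F_4$ & stabilizer of the line $\C(v_++v_-)$
\end{tabular}
\end{center}
In II.4, $v_\pm$ are weight vectors of $V(\omega_2)$, resp.\ $V(\omega_4)$,
whose weights are short roots at an angle of $120^\circ$. These are the
pairs of~\cite{CF}, regrouped and in some cases conjugated.

\section{General properties}\label{general}

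By Sumihiro's theorem~\cite{Su}, $Y$ has a $G$-stable neighbourhood which
embeds equivariantly in the projective space of a $G$-module $V$. This
neighbourhood can only be $X$. Normality plays no further role before the
appendix, so \emph{we let $X$ be any closed irreducible $G$-stable
subvariety of $\PP(V)$ with two orbits}.

Write $\partial Z=\overline Z\setminus Z$. If $Z$ is irreducible and
affine, then $\partial Z$ has pure codimension one in $\overline Z$. Orbits
of connected solvable groups are affine, and orbits of unipotent groups in
affine varieties are closed. We also use the theorem of
\textsc{Horrocks}~\cite{Ho}: a unipotent group acting on a connected
complete variety has a connected fixed point set.

The $T$-fixed points $y_\nu$ of $Y$ are indexed by their weights
$\nu\in W\lambda$, with $\lambda$ dominant. Set
$$I(\nu)=\{\gamma\in\Phi^+:(\gamma,\nu)<0\}.$$
The Schubert variety $\overline{By_\nu}$ has dimension $|I(\nu)|$. The
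weights of its other $T$-fixed points exceed $\nu$ by sums of positive
roots.

\begin{lemma}\label{one}
Let a connected reductive group act on a complete variety with a dense
orbit $O$, whose complement is a finite union of complete orbits. If no
point of $O$ is fixed by a maximal unipotent subgroup, the complement
contains at most one orbit.
\end{lemma}

\begin{proof}
A maximal unipotent subgroup fixes exactly one point in each complete
orbit, and its fixed point set is connected.
\end{proof}

\begin{lemma}\label{inherit}
{\rm(i)} If $X'\to X$ is finite, surjective and equivariant, with $X'$
irreducible, then $X'$ has two orbits.

{\rm(ii)} Let $D\subset G$ be a diagonalizable subgroup fixing
$x\in\Omega$, and let $L=Z_G(D)^\circ$. Then $Lx$ is closed in $\Omega$,
and $\partial(Lx)$ is a finite union of complete $L$-orbits.
\end{lemma}

\begin{proof}
(i) The only $B$-fixed point of $X$ is $y_\lambda$. If $U$ fixed a point
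$z\in\Omega$, then $\overline{Tz}$ would have positive dimension and would
contain two $B$-fixed points. So $U$ fixes no point over $\Omega$, and
Lemma~\ref{one} applies to $X'$.

(ii) At a $D$-fixed point $z$, the tangent space of $(Gz)^D$ is
$(\g/\g_z)^D=\mathfrak l/\mathfrak l_z$. Hence the $L$-orbits in $\Omega^D$
and in $Y^D$ are open, and therefore closed and finite in number.
\end{proof}

Here is the observation announced in the introduction.

\begin{proposition}\label{key}
Let $A$ be a $B$-orbit which is closed in $\Omega$. Then $\partial A$ is
not empty. Each of its irreducible components is a Schubert variety
$\overline{By_\nu}$ such that $|I(\nu)|=\dim A-1$ and $y_\nu$ lies in the
closure of a $T$-stable curve of $A$.
\end{proposition}

\begin{proof}
The orbit $A$ is affine, of dimension $d\ge1$. So $\partial A$ is a
non-empty closed $B$-stable subset of $Y$ of pure dimension $d-1$. Let
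$\overline{By_\nu}$ be a component. Near $y_\nu$, the set $\partial A$
coincides with the cell $By_\nu$.

On a $T$-stable affine neighbourhood of $y_\nu$ in $\overline A$, choose
$d-1$ eigenfunctions of $T$ which vanish at $y_\nu$ and restrict to local
coordinates on the cell. Let $Z$ be a component through $y_\nu$ of their
zero set. It is $T$-stable, $\dim Z\ge1$, and $y_\nu$ is isolated in
$Z\setminus A$. Since $Z\cap A$ is affine and dense in $Z$, its complement
has pure codimension one. Hence $Z$ is a curve.
\end{proof}

In particular, some point of $\Omega$ has a $T$-orbit of dimension at most
one. Choose $x=[v]\in\Omega$ such that $S=T_x^\circ$ is a maximal torus of
$H=G_x$. There are two possibilities.

\emph{Type I}: $S=T$. We let $\mu$ be the weight of $v$.

\emph{Type II}: $S$ has codimension one. Then $T$ fixes no point of
$\Omega$, so the curve $Tx$ has two ends $y_{\lambda_+},y_{\lambda_-}$ in
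$Y$. The weights of $v$ lie on the segment $[\lambda_-,\lambda_+]$, and
$S=\ker(\lambda_+-\lambda_-)^\circ$. We let $\mu=(\lambda_++\lambda_-)/2$.
It is orthogonal to $\lambda_+-\lambda_-$, because
$|\lambda_+|=|\lambda_-|$.

In both types $S$ contains the connected centre of $G$. So $G$ is
semisimple if it acts with finite kernel.

\begin{lemma}\label{regular}
The centralizer of $S$ in $G$ is $T$.
\end{lemma}

\begin{proof}
Otherwise $X$ is of type II and $\lambda_+-\lambda_-$ is a multiple of a
root $\alpha$. The orbit of $x$ under $Z_G(S)$ is an $SL_2$-orbit whose
stabilizer has rank zero. By Lemma~\ref{inherit}, its boundary has
dimension at most one, so it is not an affine threefold. The stabilizer is
thus infinite, and we may move $x$ in this orbit so that $U_\alpha$ fixes
it. Then $U_\alpha$ fixes both ends of $Tx$, whence
$(\lambda_\pm,\alpha)\ge0$. But $\lambda_+$ and $\lambda_-$ are distinct and
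exchanged by $s_\alpha$, a contradiction.
\end{proof}

Let $\eta$ be a generic cocharacter of $S$, and put
$\tau=\mu+\epsilon\eta$ with $\epsilon>0$ small and rational. No root is
orthogonal to $\tau$. \emph{From now on $B$ is the Borel subgroup
$P(\tau)$}, so that $\mu$ is dominant.

\begin{proposition}\label{position}
The orbit $Bx$ is closed in $\Omega$, and $H\subset P(\mu)$.
\end{proposition}

\begin{proof}
An orbit $Bx'$ is closed in $\Omega$ exactly when the $G_{x'}$-orbit of the
base point of $G/B$ is closed, that is, when $B$ contains a Borel subgroup
of $G_{x'}^\circ$. Take such an orbit inside $\overline{Bx}$. We may choose
$x'$ in it so that $T_{x'}^\circ$ is a maximal torus of $G_{x'}$. By
Lemma~\ref{regular}, $x'=nx$ with $n\in N_G(T)$.

As $x'\in\overline{Bx}$, every weight $\nu$ of $x'$ satisfies
$(\nu,\tau)\ge(\mu,\tau)$. These weights span a segment or a point with
midpoint $n\mu$, and $(n\mu,\tau)\le(\mu,\tau)$. So equality holds
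throughout. The projection of $V$ onto the corresponding eigenspace of
$\tau$ therefore fixes $x'$, and it maps $Bx$ to $Tx$. Hence
$x'\in\overline{Tx}\cap\Omega=Tx$, and $Bx$ is closed.

By the Bruhat decomposition, $H$ is now generated by $B\cap H$ and
$N_H(S)$. The latter group normalizes $T$ and fixes $x$, so it fixes $\mu$.
Both groups lie in $P(\mu)$.
\end{proof}

\section{Parabolic induction}\label{induction}

We need only two remarks. Let $P$ be a parabolic subgroup containing $H$,
and let $L$ be a Levi subgroup of $P$.

\begin{lemma}\label{induce}
{\rm(i)} If $\Rad P\subset H$, the normalization $Z$ of $\overline{Px}$ is a
two-orbit variety for $P/\Rad P$. The map $Z\to X$ is injective and
$G\times_PZ\to X$ is birational.

{\rm(ii)} If a Borel subgroup of $L$ has a dense orbit in $P/H$, then $G/H$
is spherical.
\end{lemma}

\begin{proof}
(i) Apply Lemma~\ref{inherit}(ii) to the connected centre of $L$. The
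boundary of $Px=Lx$ is a union of complete orbits, and is not empty since
$H$ is not parabolic. Each of these orbits contains the unique point of $X$
fixed by a given Borel subgroup of $P$, so there is only one. By
Lemma~\ref{inherit}(i), $Z$ has two orbits as well. Its closed orbit maps
bijectively to its image, parabolic subgroups being connected. Finally,
$G\times_PP/H=G/H$.

(ii) If $N^-$ is the unipotent radical of the opposite parabolic subgroup,
then $N^-\times P/H$ is open in $G/H$.
\end{proof}

Conversely, suppose that $G\times_PZ\to X$ is birational and that $\Rad P$
acts trivially on $Z$. Then a generic stabilizer lies between $\Rad P$ and
$P$. Thus $X$ is cuspidal exactly when it is not obtained by parabolic
induction in the sense of~\cite{CF}.

\section{Two-orbit varieties of type I}\label{typeI}

Let $\Psi$ be the set of roots of $\h$. Put
$$\Psi_0=\Psi\cap-\Psi,\qquad \Psi_+=\Psi\setminus\Psi_0,\qquad
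R=\Phi\setminus(\Psi\cup-\Psi),\qquad R^+=R\cap\Phi^+ .$$
By $\mathfrak{sl}_2$-theory applied to $v$, the weight $\mu$ is orthogonal
to $\Psi_0$ and positive on $\Psi_+$. So $\h$ is determined by $R$ and
$\mu$:
$$\Psi=\{\gamma\in\Phi\setminus R:(\gamma,\mu)\ge0\}.$$
The reflections in $\Psi_0$ preserve $R$. If $\alpha\in R$ and
$\gamma\in\Psi$, then $-\alpha-\gamma\notin\Psi$, since $\Psi$ is closed
under addition. Hence, whenever $\alpha\in R$ and $\alpha+\gamma$ is a root,
\begin{equation}\label{add}
\gamma\in\Psi_0\Rightarrow\alpha+\gamma\in R,\qquad
\gamma\in\Psi_+\Rightarrow\alpha+\gamma\in R\cup\Psi_+ .
\end{equation}

For $\alpha\in R$, the orbit of $x$ under the corresponding $SL_2$ is
affine, and is closed in $\Omega$ by Lemma~\ref{inherit}. So the curve
$U_\alpha x$ ends at a point of $Y$, of weight
$$\lambda_\alpha=\mu+k_\alpha\alpha\in W\lambda,\qquad k_\alpha>0 .$$
Comparing norms gives $\lambda_{-\alpha}=s_\alpha\lambda_\alpha$, whence
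$(\lambda_\alpha,\alpha)>|(\mu,\alpha)|$. As a $T$-variety,
$Bx\simeq\bigoplus_{\alpha\in R^+}\g_\alpha$, and its $T$-stable curves are
the $U_\alpha x$. Proposition~\ref{key} and the dominance of $\mu$ thus
give a root $\alpha\in R^+$ with
\begin{equation}\label{count}
|I(\lambda_\alpha)|=|R^+|-1,\qquad
I(\lambda_\alpha)\subset\{\gamma\in\Phi^+:(\gamma,\alpha)<0\}.
\end{equation}

\begin{lemma}\label{two}
Let $\alpha,\beta\in R$ be non-proportional, and assume that
$\Phi'=\Phi\cap(\Z\alpha+\Z\beta)$ is not of type $G_2$.

{\rm(i)} $\Phi'$ is not of type $A_1\times A_1$, and
$R\cap\Phi'=\{\pm\alpha,\pm\beta\}$.

{\rm(ii)} If $\Phi'$ is of type $A_2$, its two other roots lie in $\Psi_0$.

{\rm(iii)} If $\alpha\perp\beta$, then $|(\mu,\alpha)|=|(\mu,\beta)|$.
\end{lemma}

\begin{proof}
The connected centralizer $L$ of $\ker\alpha\cap\ker\beta$ has root system
$\Phi'$. The group $L\cap H$ contains $T$ and is not parabolic in $L$, so
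it contains no maximal unipotent subgroup of $L$. By Lemmas~\ref{one}
and~\ref{inherit}, $\overline{Lx}$ has two orbits. We may therefore assume
$\Phi=\Phi'$.

(i) A positive root makes an obtuse angle with no positive root in
$A_1\times A_1$, and with at most one in $A_2$ or $B_2$. Now
use~(\ref{count}).

(ii) Up to signs, $\alpha=\eps_1-\eps_2$ and $\beta=\eps_1-\eps_3$. Write
$\mu=(a,b,c)$. Then $\lambda_\alpha=(a+k,b-k,c)$ is a permutation of
$\lambda_\beta=(a+l,b,c-l)$, with $k,l>0$, $a+k>b$ and $a+l>c$. The largest
entries give $k=l$, and the others give $b=c$. So $\eps_2-\eps_3$, which is
not in $R$, is orthogonal to $\mu$.

(iii) By (i), we may take $\alpha=\eps_1$ and $\beta=\eps_2$ in $B_2$. If
$\mu=(a,b)$, then $(a+k,b)$ and $(a,b+l)$ are conjugate and $a+k>|a|$.
Hence $|a|=|b|$.
\end{proof}

One consequence will be used several times:
\begin{equation}\label{short}
\text{if $\alpha\in R$ and $\gamma\in\Psi_0$ are orthogonal, then
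$\alpha+\gamma$ is not a root.}
\end{equation}
Indeed, $\alpha\pm\gamma$ would be orthogonal long roots in $R$,
by~(\ref{add}).

In $F_4$, the short roots form three classes permuted by $W$: the
$\pm\eps_i$, and the $\frac12(\pm1,\pm1,\pm1,\pm1)$ of either parity. Two
non-proportional roots of one class are orthogonal and their sum is a root.
Two roots of different classes generate an $A_2$ which meets the third
class. So Lemma~\ref{two}(ii) and~(\ref{short}) show that \emph{$R$ meets at
most two classes}.

\begin{lemma}\label{cuspI}
Let $G$ act with finite kernel. Then $X$ is cuspidal if and only if $R$
generates the root lattice.
\end{lemma}

\begin{proof}
If $\Rad P\subset H\subset P$, then $R$ consists of roots of a Levi subgroup
of $P$. So the condition is sufficient.

Let $\mathfrak m$ be the reductive subalgebra generated by $\mathfrak t$ and
the $\g_\alpha$, $\alpha\in R$, and let $\mathfrak m'$ be the sum of the
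remaining root spaces. By~(\ref{add}), $\h\cap\mathfrak m'$ is an
$\mathfrak m$-module, so $\mathfrak m+\h$ is a subalgebra. It is the Lie
algebra of a parabolic subgroup $P\supset P(\mu)\supset H$ with
$\Rad P\subset H$. If $X$ is cuspidal, then $P=G$ and $\h$ contains
$\mathfrak m'$. The ideal $\mathfrak m'+[\mathfrak m',\mathfrak m']$ of $\g$
then acts trivially on $X$, so $\mathfrak m=\g$.
\end{proof}

We now prove Theorem~\ref{main}(i) in type I. The set $R$ generates
$\Z\Phi$, so $\Phi$ is irreducible by Lemma~\ref{two}(i). Unless we say
otherwise, the coordinates chosen below need not make $\mu$ dominant.

\subsection{$\Phi\neq G_2$ and $R$ contains a long root}

Let $l\in R$ be long. By Lemma~\ref{two}(i), no root of $R$ is orthogonal
to $l$. Consider the roots of $R$ which make an acute angle with $l$. If
two of them, $\alpha$ and $\beta$, had $(\alpha,\beta)\le0$, then
$\alpha+\beta$ would be a root (by Lemma~\ref{two}(i) if they are
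orthogonal) with $(\alpha+\beta,l)=2$. So $\alpha+\beta=l$, contrary to the
same lemma.

Up to sign, $R$ therefore consists of long roots $l_1,\dots,l_q$ and short
roots $s_1,\dots,s_p$ at mutually acute angles. This fixes all their scalar
products. The sequence
\begin{equation}\label{chain}
l_1-l_2,\ \dots,\ l_{q-1}-l_q,\ \ l_q,\ \ -s_1,\ \
s_1-s_2,\ \dots,\ s_{p-1}-s_p
\end{equation}
generates $\Z\Phi$, and its Dynkin diagram is a chain of $q$ long nodes
followed by $p$ short ones. The differences in it lie in $\Psi_0$, by
Lemma~\ref{two}(ii).

We claim that this diagram is that of $\Phi$, so that~(\ref{chain}) is a
base. If $\Phi$ is simply laced, then $p=0$ and $\Z\Phi$ is the lattice
$A_q$. Acuteness and generation force $p=1$ in $B_n$ and $q=1$ in $C_n$, and
the claim follows by comparing ranks. In $F_4$ we have $p+q\ge4$; also
$p\le2$ since $R$ meets at most two classes, and $q\le3$ since
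$A_4\not\subset D_4$. For $(q,p)=(3,1)$ the chain generates only the lattice
of $B_4$. For $(q,p)=(3,2)$, the vector $l_1+l_2+l_3-2s_1-2s_2$ has norm
zero, so $(\mu,l_i)=4t$ and $(\mu,s_j)=3t$ for some $t$. Changing all signs,
assume $t\ge0$. Then $l_1-s_1$ and $2s_1-l_1$ are in $\Psi$ while their sum
is in $R$, which is absurd. So $(q,p)=(2,2)$ and the claim is proved.

If $p=0$ we have I.1. Otherwise, call the base $\alpha_1,\dots,\alpha_n$. A
positive root lies in $\Psi_0$ if it involves neither $\alpha_q$ nor
$\alpha_{q+1}$, and it lies in $R$ exactly when it involves just one of
them. By~(\ref{add}), $\alpha_q+\alpha_{q+1}\notin\Psi_0$, because
$\alpha_q+2\alpha_{q+1}\notin R$. Replacing the base by its opposite if
necessary, we get $\alpha_q+\alpha_{q+1}\in\Psi_+$. Every higher root is
reached from this one by adding simple roots one at a time, so it lies in
$\Psi_+$ by~(\ref{add}). This is I.10.

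\subsection{$\Phi\neq G_2$ and $R$ consists of short roots}

\emph{Type $B_n$.} Here $R=\{\pm\eps_i\}$. By Lemma~\ref{two}(iii), we may
take $\mu=(a,\dots,a)$ with $a\ge0$. We get I.2 if $a=0$ and I.3 otherwise.

\emph{Type $C_n$, $n\ge3$.} Call $\{i,j\}$ the support of
$\pm\eps_i\pm\eps_j$. Any two supports occurring in $R$ meet, by
Lemma~\ref{two}(i). If $\{i,j\}$ and $\{i,k\}$ occur, then $\Psi_0$ has a
root with support $\{j,k\}$, so $R$ has none by~(\ref{short}). The supports
thus share an index, and we may assume $\eps_1+\eps_j\in R$ for all $j>1$.
As $R$ has rank $n$, it also contains some $\eps_1-\eps_j$. By
Lemma~\ref{two}(ii), $\Psi_0$ contains the system $C_{n-1}$ orthogonal to
$\eps_1$. Hence $R=\{\pm\eps_1\pm\eps_j\}$ and $\mu=a\eps_1$. We get I.4 if
$a=0$ and I.5 otherwise.

\emph{Type $F_4$.} One class does not generate $\Z\Phi$. So we may assume
that $R$ consists of roots $\frac12(\pm1,\pm1,\pm1,\pm1)$ and contains both
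parities. Let $K=\{i:\eps_i\in\Psi_0\}$. Two elements of $R$ of opposite
parities differ, up to sign, in a single coordinate, which lies in $K$ by
Lemma~\ref{two}(ii). So all elements of $R$ agree, up to sign, outside $K$.
As $R$ has rank $4$, we get $|K|\ge3$. Being stable under $-1$ and under the
sign changes in $K$, the set $R$ contains all sixteen roots. Then $|K|=4$
and $\mu=0$, which is I.6.

\subsection{$\Phi=G_2$}

The set $R$ contains a short root, and no two orthogonal roots. The
orthogonal pairs of positive roots are $\{10,32\}$, $\{11,31\}$ and
$\{21,01\}$. We argue according to the number of short roots in $R^+$.

\emph{One.} We may assume $10,01\in R$ and $11\in\Psi$. By~(\ref{add}), $11$
and $21$ lie in $\Psi_+$, and so does their sum $32$. Then $31\notin R$, by
Lemma~\ref{two}(ii) applied to $01$ and $31$. So $31\in\Psi_+$
by~(\ref{add}), and we have I.10.

\emph{Two.} We may assume $10,11\in R$ and $21\in\Psi$. By~(\ref{add}),
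$\Psi_+$ contains $21$, $31$ and $32$. If $01\notin R$, we get I.8 or I.9,
up to the reflection in $01$.

Suppose $01\in R$, and let $B$ be the Borel subgroup of the present base. It
contains $H^\circ$, so $A=Bx$ is closed in $\Omega$, of dimension $3$. The
group $U\cap H$ is normal in $B$, so $U_{31}$ acts trivially on
$\overline A$. A Schubert surface has $I(\nu)=\{10,31\}$ or
$I(\nu)=\{01,11\}$, and only the second kind can lie in $\overline A$. By
Proposition~\ref{key}, $\partial A=\overline{By_\nu}$ with
$I(\nu)=\{01,11\}$ and $\nu=\lambda_\alpha$ for some $\alpha\in R^+$. As
$(\lambda_\alpha,\alpha)>0$, we have $\alpha=10$. But $\partial A$ contains
the end of $U_{01}x$, and
$\lambda_{01}-\lambda_{10}=k_{01}\alpha_2-k_{10}\alpha_1$ is not a sum of
positive roots. This is a contradiction.

\emph{Three.} Now $R$ is the set of short roots. Take $\mu$ dominant.
In~(\ref{count}), the only possibility is $\alpha=10$ and
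$I(\lambda_{10})=\{01,11\}$, that is,
$\lambda_{10}=s_{\alpha_2}s_{\alpha_1}\lambda$. Hence
$$(\mu,32)=(\lambda_{10},32)=(\lambda,01)\le|(\lambda_{21},01)|=(\mu,01),$$
where the inequality holds because $01$ is the lowest long positive root.
Since $\mu$ is dominant, this forces $\mu=0$, and we have I.7.

\section{Two-orbit varieties of type II}\label{typeII}

The sets $I(\lambda_+)$ and $I(\lambda_-)$ are disjoint, because $\mu$ is
dominant.

\begin{proposition}\label{pairs}
The roots of $I(\lambda_-)$ and $I(\lambda_+)$ are matched in \emph{pairs}
$(\gamma,\gamma')$ with the following properties.

{\rm(i)} Each pair is a base of the system of roots in the plane it spans.

{\rm(ii)} For each pair there is $a>0$ with
$\lambda_+-\lambda_-=a(\gamma-\gamma')$ and
$(\mu,\gamma)=(\mu,\gamma')=-\frac a2(\gamma,\gamma')$.

{\rm(iii)} $\uu\cap\h$ is spanned by the root spaces of the unpaired
positive roots and, for each pair, by one vector $e_\gamma+ce_{\gamma'}$
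with $c\neq0$.
\end{proposition}

\begin{proof}
The stabilizers in $B$ of the points of $A=Bx$ all have the same image in
$T=B/U$, with identity component $S$. So a $T$-stable curve of $A$ is fixed
pointwise by $S$. As $\tau$ contracts $A$ onto $Tx$, the only such curve is
$Tx$. By Proposition~\ref{key}, the components of $\partial A$ are among the
two varieties $\overline{By_{\lambda_\pm}}$. Both lie in $\partial A$, and
neither contains the other, since $(\lambda_+,\tau)=(\lambda_-,\tau)$.
Therefore
$$|I(\lambda_+)|=|I(\lambda_-)|=\dim A-1=\dim\uu/(\uu\cap\h).$$

Let $\uu_\pm$ be the sum of the root spaces of $I(\lambda_\pm)$. Given an
$S$-eigenvector $\xi\in\uu_+$, let $\beta$ be the root occurring in $\xi$
which is farthest in the direction $\lambda_+-\lambda_-$. Then $\xi v$ has a
non-zero component of weight $\lambda_++\beta$. Thus $\uu_+\cap\h=0$, and
likewise $\uu_-\cap\h=0$. We obtain
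\begin{equation}\label{split}
\uu=\uu_+\oplus(\uu\cap\h)=\uu_-\oplus(\uu\cap\h).
\end{equation}
So there is a bijection $I(\lambda_-)\to I(\lambda_+)$ which preserves
restrictions to $S$.

Let $\Pi$ be a plane which contains $\lambda_+-\lambda_-$ and meets
$I(\lambda_-)$. Choose $\gamma\in I(\lambda_-)\cap\Pi$ with $(\gamma,\tau)$
minimal. Its partner $\gamma'$ is minimal in $I(\lambda_+)\cap\Pi$. Both are
simple in $\Phi^+\cap\Pi$, because $I(\nu)$ cannot contain a sum of two
positive roots without containing one of them. So they form the base of
$\Phi\cap\Pi$, and two roots of $\Pi$ agree on $S$ exactly when they have
the same height. In rank two, the only distinct positive roots of equal
height are the simple ones. Hence $(\gamma,\gamma')$ is the only pair in
$\Pi$. This proves (i), and (iii) follows from~(\ref{split}).

Let $L$ be the Levi subgroup with roots $\Phi\cap\Pi$. It is the centralizer
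of a subtorus of $S$, so $B$ contains a Borel subgroup of $(L\cap H)^\circ$.
Since $e_\gamma\notin\h$, the group $H$ contains no maximal unipotent
subgroup of $L$. By Lemmas~\ref{one} and~\ref{inherit}, $\lambda_+$ and
$\lambda_-$ are conjugate under the Weyl group of $L$. The weights
$s_{\gamma'}\lambda_+$ and $s_\gamma\lambda_-$ are both dominant for $L$, so
they are equal, say to $\nu$. Then
$$\lambda_+-\lambda_-=(\nu,\gamma^\vee)\gamma-(\nu,\gamma'^\vee)\gamma'.$$
This vector is proportional to $\gamma-\gamma'$, so both coefficients equal
some $a>0$. Finally $\mu=\nu-\frac a2(\gamma+\gamma')$, which gives (ii).
\end{proof}

By (ii), a pair is orthogonal to $\mu$ exactly when $\gamma\perp\gamma'$; we
then call it an \emph{orthogonal pair}. Changing $\eta$ into $-\eta$
replaces each orthogonal pair by its \emph{opposite} $(-\gamma',-\gamma)$
and keeps the other pairs. Since $H\subset P(\mu)$, we now know all of $\h$.
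It is spanned by
\begin{itemize}
\item the Lie algebra of $S$;
\item one vector $e_\gamma+ce_{\gamma'}$, $c\neq0$, for each pair and for
the opposite of each orthogonal pair;
\item the root spaces of all other roots of $P(\mu)$.
\end{itemize}

\begin{lemma}\label{cuspII}
Let $G$ act with finite kernel. Then $X$ is cuspidal if and only if the
paired roots generate the root lattice.
\end{lemma}

\begin{proof}
If $\Rad P\subset H\subset P$, then $T\subset P$ by Lemma~\ref{regular}. The
paired roots are roots of $P$ but not of $\Rad P$, so the condition is
sufficient.

By induction on $|I(\nu)|$, the set $I(\nu)$ generates the same lattice as
the simple roots occurring in $\lambda-\nu$. So the paired roots generate
$\Z J$, where $J$ is the set of simple roots occurring in $\lambda-\mu$. Let
$J_0$ be the set of simple roots outside $J$ which are orthogonal to $\mu$.
As $\lambda$ is dominant, $J_0$ is orthogonal to $J$. The parabolic subgroup
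$P\supset B$ whose Levi subgroup has base $J\cup J_0$ satisfies
$\Rad P\subset H\subset P(\mu)\subset P$. If $X$ is cuspidal, then
$\Delta=J\cup J_0$. The factor of $G$ defined by $J_0$ then lies in $H$ and
acts trivially, so $J=\Delta$.
\end{proof}

Assume from now on that $X$ is cuspidal and that $G$ acts with finite
kernel. Let $m$ be the number of pairs.

\begin{proposition}\label{ends}
Up to a positive factor and an isomorphism of root systems,
$(\lambda_+,\lambda_-)$ is one of the following.
\begin{center}\upshape
\begin{tabular}{lllll}
 & $\Phi$ & $\lambda$ & $\lambda_+,\ \lambda_-$ & $m$\\ \hline
II.1 & $D_n$ & $\eps_1$ & $\pm\eps_n$ & $n-1$\\
II.2 & $B_3$ & $\omega_3$ & $\pm\frac12(1,-1,-1)$ & $3$\\
II.3 & $A_2,B_2,G_2$ & $\omega_1+\omega_2$ &
 $\lambda-\alpha_1,\ \lambda-\alpha_2$ & $1$\\
II.4 & $C_3$ & $\omega_2$ & $110,\ 011$ & $2$\\
II.4 & $F_4$ & $\omega_4$ & $1111,\ 0121$ & $4$
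\end{tabular}
\end{center}
(The two ends may be interchanged.)
\end{proposition}

\begin{proof}
If $m=1$, the pair is the base of $\Phi$ and $\lambda=a(\omega_1+\omega_2)$.
We get II.3, or II.1 with $n=2$.

Let $m\ge2$. The differences $\gamma_i-\gamma_i'$ of the pairs are
proportional. If one pair met two simple factors, all pairs would lie in its
plane. So $\Phi$ is irreducible, of rank at least $3$. Passing to opposites,
we arrange that $|\gamma_i|\ge|\gamma_i'|$. For a pair, put
$\chi=\gamma-\gamma'$ and let $\delta$ be the projection of $\gamma$ to
$\chi^\perp$. There are six kinds of pairs:
\begin{center}
\begin{tabular}{l|ccc|ccc}
 & \multicolumn{3}{c|}{orthogonal} & \multicolumn{3}{c}{non-orthogonal}\\
 & short & mixed & long & short $A_2$ & $B_2$ & long $A_2$\\ \hline
$|\chi|^2$ & $2$ & $3$ & $4$ & $3$ & $5$ & $6$\\
$(\gamma,\chi)$ & $1$ & $2$ & $2$ & $3/2$ & $3$ & $3$\\
$|\delta|^2$ & $1/2$ & $2/3$ & $1$ & $1/4$ & $1/5$ & $1/2$
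\end{tabular}
\end{center}
No ratio of two distinct numbers among $2,\dots,6$ is a rational square. So
\emph{all pairs have the same difference $\chi$}, and the same $a$. We
rescale the weights so that $\lambda_\pm=\mu\pm\chi/2$.

The $\delta_i$ are pairwise non-proportional. For two pairs of the same
kind, this gives
$$|\gamma_i|^2-2|\delta_i|^2<(\gamma_i,\gamma_j)\le\tfrac12|\gamma_i|^2 .$$
For non-orthogonal pairs this is impossible, so there is at most one such
pair. For orthogonal pairs it shows that $\gamma_i$ and $\gamma_j$ make an
angle of $60^\circ$. Their projections $\delta_i,\delta_j$ are then
orthonormal in the long case. In the mixed case they make an angle of
$120^\circ$, so the $\delta_i$ of the mixed pairs span at most a plane.

\emph{Suppose that all pairs are orthogonal.} They are then of one kind, and
$\mu=0$. So every positive root not orthogonal to $\chi$ is paired. If
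$\Phi$ is simply laced, the roots $\delta_i\pm\chi/2$ generate the lattice
$D_{m+1}$, and we get II.1. Otherwise roots of both lengths are paired, so
the pairs are mixed. Then $\Phi$ has rank $3$ and contains long roots at
$60^\circ$. Thus $\Phi=B_3$ and $\chi=\pm\eps_1\pm\eps_2\pm\eps_3$, which is
II.2.

\emph{Suppose that a pair $(\gamma_0,\gamma_0')$ is not orthogonal.} The
values of $|\chi|^2$ show that it is a short $A_2$ and that the other pairs
are mixed. So $\Phi$ is of type $C_n$ or $F_4$, and has rank $3$ or $4$. In
rank $4$ it contains long roots at $60^\circ$. Hence $\Phi$ is $C_3$ or
$F_4$. For $j\ne0$, the number
$(\gamma_j,\gamma_0)=1+(\delta_j,\delta_0)$ is an integer and
$|\delta_j||\delta_0|<1$, so $\delta_j\perp\delta_0$. By
Proposition~\ref{pairs}(ii), $\mu$ and $\delta_0=(\gamma_0+\gamma_0')/2$ now
have the same scalar product with every paired root. So $\mu=\delta_0$,
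$\lambda_+=\gamma_0$ and $\lambda_-=\gamma_0'$. Since $W$ is transitive on
ordered pairs of short roots at $120^\circ$, we get II.4.
\end{proof}

\begin{lemma}\label{constants}
Up to conjugation by $T$, the subalgebra $\h$ depends only on
$(\lambda_+,\lambda_-)$, taken up to a positive factor.
\end{lemma}

\begin{proof}
We must determine the lines $\C(e_\gamma+ce_{\gamma'})$. The torus $T$
allows us to prescribe one of them, which settles the case $m=1$. For
$m\ge2$, prescribe the line of an orthogonal pair $(\gamma_1,\gamma_1')$.
The line of the opposite pair is then determined, because the bracket of the
two lines lies in the Lie algebra of $S$.

For another orthogonal pair, $\gamma_1-\gamma_j$ is a root orthogonal to
$\mu$ and $\chi$. Its $SL_2$ lies in $H$, and its reflection carries the
lines of the first pair and of its opposite to those of the $j$-th.

Finally, in case II.4 we have $(\gamma_0',\gamma_1)=-1$, so
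$\beta=\gamma_0'+\gamma_1=\gamma_0+\gamma_1'$ is a root. It is unpaired and
$(\beta,\mu)>0$, so $e_\beta\in\h$. The bracket of $e_\beta$ with the line
of $(-\gamma_1',-\gamma_1)$ is the line of $(\gamma_0,\gamma_0')$.
\end{proof}

We show in the appendix that each line of Proposition~\ref{ends} is realized
by the point $[v_++v_-]\in\PP(V(\lambda))$, where $v_\pm$ has weight
$\lambda_\pm$. So $\h$ is conjugate to the stabilizer of that point. In
II.1 and II.2 the point is a non-isotropic line of the vector, resp.\ spin,
module. In II.3 the stabilizer is read off from the description of $\h$
above. This gives Table~2 and proves Theorem~\ref{main}(i).

\appendix
\section{Appendix: the embeddings}

We may take $G$ simply connected. For each pair of the tables we give a
\emph{model}, a projective variety with two orbits and generic stabilizer of
Lie algebra $\h$. By Lemma~\ref{inherit}(i), its normalization in the
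function field of $G/H^\circ$ is a two-orbit embedding of $G/H^\circ$. We
shall see that the two-orbit embeddings of $G/H$ are the quotients of these
by $H/H^\circ$. They are cuspidal by Lemmas~\ref{cuspI} and~\ref{cuspII}.

Some models differ from those printed in~\cite{CF}. In particular we do not
use the bundles $G\times_B\Sigma$ listed there, since a complete surface
with an open $B$-orbit has at least three $B$-orbits.

\subsection{Existence}

The first seven models are classical (\emph{see}~\cite{A}). For I.1--I.5,
the two orbits are given by linear algebra and Witt's theorem.

\begin{center}
\textbf{Table 3. Classical models}\par\medskip
\begin{tabular}{lll}
 & model & closed orbit\\ \hline
I.1 & $\PP^n\times\PP^{n*}$ & incident pairs\\
I.2, I.7 & quadric of dimension $2n$, resp.\ $6$ & hyperplane section\\
I.3 & $\{\text{line }\ell\subset E^\perp,\ E\text{ maximal isotropic}\}$
 & $\ell\subset E$\\
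I.4 & $\{\text{plane }E\subset\C^{2n}\}$ & $E$ isotropic\\
I.5 & $\{\text{line }\ell\subset\text{plane }E\subset\C^{2n}\}$
 & $E$ isotropic\\
I.6 & Cayley plane $E_6/P_6$ & hyperplane section
\end{tabular}
\end{center}

The others are built from a $B$-orbit. Let $Y$ be a closed orbit in a
projective $G$-variety, and let $x\notin Y$ satisfy
$\emptyset\ne\partial(Bx)\subset Y$. Put $F=\overline{Bx}$. Then $GF$ is
closed, because $G/B$ is complete, and it has two orbits.

\smallskip\noindent\emph{Case I.8.}
Take $x=[e_{21}]\in\PP(\g)$. Then
$F=\PP\langle e_{21},e_{31},e_{32}\rangle$, and $\partial(Bx)$ is the
Schubert line $\PP\langle e_{31},e_{32}\rangle$. So $GF$ is a model. The
group $P=P(\omega_1)$ contains $G_x$, preserves $F$ and is transitive on
that line. So $G\times_PF$ is a second model, with the same open orbit. The
closed orbits have dimensions $5$ and $6$, while $\dim\Omega=7$.

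\smallskip\noindent\emph{Case I.9.}
Let $u_{11},u_{21}$ be weight vectors of $V(\omega_1)$, and take
$x=([u_{11}],[e_{21}])$ in $\PP(V(\omega_1))\times\PP(\g)$. The roots of its
stabilizer are $01,21,31,32$. After rescaling the vectors,
$$F=\{([au_{11}+bu_{21}],[ce_{21}+de_{31}+fe_{32}]):ad=bc\}.$$
The boundary $c=0$ is the union of the two Schubert curves of the closed
orbit $G/B$.

\smallskip\noindent\emph{Case I.10.}
Number the simple roots along the diagram, with the multiple edge between
$\alpha_q$ and $\alpha_{q+1}$, and put $p=n-q$. The Levi subgroups with
bases $\alpha_1,\dots,\alpha_q$ and $\alpha_{q+1},\dots,\alpha_n$ sweep out
$B$-stable subspaces $\PP^q\subset G/P(\omega_1)$ and
$\PP^p\subset G/P(\omega_n)$ from the base points $z_0$ and $z_0'$. The
$B$-orbits in $F=\PP^q\times\PP^p$ are the products of cells, with centres
$$(z_i,z_j')=(s_{\alpha_i}\cdots s_{\alpha_1}z_0,\
s_{\alpha_{n-j+1}}\cdots s_{\alpha_n}z_0'),\qquad i\le q,\ j\le p.$$
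If $i+j<n$, the two products of reflections commute, and $(z_i,z_j')$ lies
in the closed orbit $G(z_0,z_0')$. Take $x=(z_q,z_p')$. Each of
$\alpha_q,\alpha_{q+1}$ has scalar products of opposite signs with the
weights of $z_q$ and $z_p'$, and the other simple roots are orthogonal to
both weights. So $x$ is not in the closed orbit, and $GF$ has two orbits.
Its set $R$ contains $\alpha_q$ and $\alpha_{q+1}$, and generates $\Z\Phi$
by~(\ref{add}). By section~\ref{typeI}, the pair is I.10, the only one for
which $R$ has roots of both lengths.

\smallskip\noindent\emph{Type II.}
Take $\lambda$, $\lambda_\pm$ and $m$ from Proposition~\ref{ends}, and call
the height of $\lambda-\nu$ the depth of $\nu$. In each case, $V(\lambda)$
has one weight of each depth $0,\dots,m-1$ and the two weights $\lambda_\pm$
of depth $m$. All of these are extremal, so $|I(\lambda_\pm)|=m$. Also,
$\lambda_++\lambda_-$ is dominant.

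Let $E$ be the sum of the weight spaces of depth less than $m$. The space
$F=\PP(E\oplus\C v_+\oplus\C v_-)$ is $B$-stable. For reasons of dimension,
its hyperplanes $\PP(E\oplus\C v_\pm)$ are the Schubert varieties
$\overline{By_{\lambda_\pm}}$. The vectors $e_\gamma(v_++v_-)=e_\gamma v_+$,
$\gamma\in I(\lambda_+)$, span $E$. So $U(v_++v_-)$ is open and closed in
$v_++v_-+E$, and the complement of the two hyperplanes is the $B$-orbit of
$x=[v_++v_-]$.

The vector $\lambda_+-\lambda_-$ is a difference of two simple roots, so it
is not proportional to a root. Hence $x\notin Y$, as the $T$-stable curves
of $Y$ have root directions. For the same reason $T_x^\circ$ has centralizer
$T$, so it is a maximal torus of $G_x$. Thus $GF$ is a model of type II with
ends $\lambda_\pm$.

\subsection{Uniqueness}

Assume first that $H$ is connected. Let $X$ be a two-orbit embedding of
$\Omega=G/H$, and let $X_0$ be a normalized model.

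\smallskip\noindent\emph{Step 1. If both closed orbits are divisors, then
$X=X_0$.} The birational map between them is defined in codimension one, in
both directions. By equivariance, it is defined everywhere.

\smallskip\noindent\emph{Step 2. Outside case {\rm I.8}, the closed orbit is
a divisor in $X$ if and only if it is one in $X_0$.}
If $H$ is reductive, $\Omega$ is affine and $Y$ is always a divisor. In I.3
and I.5, the weight $\lambda_\alpha=\mu+k\alpha$ is $(a+k,a,\dots,a)$,
resp.\ $(a+k,k,0,\dots,0)$, with $a,k>0$. So $Y$ is the same flag variety as
in the model. This also holds in type II, by Proposition~\ref{ends}.

In I.9 and I.10, $Y$ is never a divisor. For I.9, note that $\dim\Omega=8$
and $\dim Y\le6$. For I.10, suppose that $Y$ is a divisor, so that $X$ is
smooth. Restricting a local equation of $Y$ to $\overline{U_\alpha x}$ shows
that the normal weight at $y_{\lambda_\alpha}$ is a non-zero multiple of
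$\alpha$. These normal weights are conjugate under $W$, whereas $R$ has
roots of both lengths.

\smallskip\noindent\emph{Step 3. If neither closed orbit is a divisor, then
$X=X_0$.} Let $\mathcal L$ be an ample linearized line bundle on $X$. By
normality, $X=\operatorname{Proj}\bigoplus_kH^0(\Omega,\mathcal L^k)$. So it
suffices to extend a positive power of $\mathcal L|_\Omega$ to an ample
bundle on $X_0$. Any extension has the same sections, and is therefore big.
Recall that linearized line bundles on $\Omega$ correspond to characters of
$H$.

In I.8, II.3 and II.4, the character group of $H$ has rank one. (In II.4, a
character is orthogonal to the $\delta_j$ of the orthogonal pairs, since
these are roots of $\mathfrak{sl}_2$-subalgebras of $\h$.) A power of
$\mathcal L|_\Omega$ thus extends to a power of an ample bundle of $X_0$.
The exponent is positive, since the extension is big.

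In I.9 and I.10, the rank is two. The model lies in a product, and each
projection lowers its dimension. The projections give globally generated
bundles $\mathcal L_1,\mathcal L_2$ on $X_0$ which are not big and whose
product is ample. They are therefore independent, on $X_0$ and hence on
$\Omega$. So a power of $\mathcal L|_\Omega$ extends to some
$\mathcal L_1^b\otimes\mathcal L_2^c$. If $c\le0$, then $\mathcal L_1^b$
would be big, which is false. Hence $c>0$. Likewise $b>0$, and the extension
is ample.

\smallskip
These steps prove Theorem~\ref{main}(ii) for connected $H$. They also show
that every equivariant automorphism of $G/H^\circ$ extends to each two-orbit
embedding, the two embeddings of I.8 being distinguished by $\dim Y$. For
arbitrary $H$, the quotients by $H/H^\circ$ are therefore two-orbit
embeddings of $G/H$. There are no others: any such embedding is the quotient
of its normalization in the function field of $G/H^\circ$, which has two
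orbits by Lemma~\ref{inherit}(i). The theorem is proved.

\subsection{Proof of Corollary~\ref{luna}}

By Lemma~\ref{induce} and induction on $\dim G$, it is enough to treat one
model for each pair of the tables.

Suppose that $Y$ is a divisor. By Proposition~\ref{key}, some
one-dimensional orbit $Tz\subset\Omega$ has an end $y\in Y$. Choose a Borel
subgroup $B'\supset T$ such that $B'y$ is dense in $Y$. Then
$\overline{B'z}$ strictly contains $Y$, so it is $X$. This covers I.1--I.8,
II.1 and II.2.

In the remaining cases we apply Lemma~\ref{induce}(ii). In I.9 and II.3,
take $P=B$: the torus $T$ has a dense orbit in the surface $F$. In I.10,
take the parabolic subgroup of Table~1. Then
$P/H^\circ\simeq\mathfrak n/[\mathfrak n,\mathfrak n]=\C^q\oplus\C^p$, on
which $L$ acts as $GL_q\times GL_p$.

In II.4, take $P=P(\mu)$, and note that $\mu=\lambda/2$. The vectors $v_\pm$
lie in the $L$-module $V_1$ spanned by the weight spaces with
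$(\nu,\lambda^\vee)=1$, of dimension $2m=4$ or $8$. The description of $\h$
in section~\ref{typeII} gives $\dim P/H=2m$. So $Px$ is open in
$\PP(\C v_\lambda\oplus V_1)$. On the affine chart $V_1$, the centre of $L$
acts by non-trivial scalars, and the derived group acts as $SO_4$ or
$\mathrm{Spin}_7$. Since $\PP(V_1)$ is spherical by cases II.1 and II.2, so
is $V_1$. \qed

\end{document}
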